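\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\bif}{\text{bif}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Sharp Gain Laws for Arbitrary Signals near Period-Doubling Bifurcations
in Smooth Iterated Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map close to a period-doubling bifurcation amplifies an alternating
perturbation of its control parameter, with a gain known to obey a cubic
equation. We determine the largest amplification that any small perturbation can
produce, in any dimension and on both sides of the bifurcation. The response
curve for alternating signals is shown to bound the response to every signal, in
every convex measure of size, up to a factor that tends to one. The bound is
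sharp. It yields explicit optimal gains, some of which require bursts. Two cases
are solved with no error term. At a given peak amplitude, alternation maximizes
the mean response. At a given mean-square amplitude it does not, and the optimum
is alternation about a slightly shifted parameter value. The results are applied
to a model of cardiac dynamics.
\end{abstract}

\section{Introduction}

Consider a smooth ($C^\infty$) family of maps whose control parameter is
perturbed by a signal $u_n$,
\begin{equation}
x_{n+1}=f(x_n;\mu+u_n),\qquad x_n\in\mathbb{R}^N. \label{map}
\end{equation}
Let the unperturbed map have a period-doubling bifurcation at
$(x_\bif,\mu_\bif)$, and put $\eps=\mu-\mu_\bif$. We observe the $i$th component
of the state and measure the response at step $n$ by the signed amplitude
\begin{equation}
a_n=\tfrac12(-1)^n\bigl(x_n^{(i)}-x_{n+1}^{(i)}\bigr).
\end{equation}
For the alternating signal $u_n=\pm(-1)^n\delta$, this amplitude is constant in
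steady state. Zhao, Schaeffer, Berger and Gauthier \cite{zhao} showed by a
perturbation calculation that, near a nondegenerate supercritical bifurcation,
the gain $\Gamma=|a_n|/\delta$ satisfies to leading order
\begin{equation}
c\,\delta^2\Gamma^3+\eps\,\Gamma-|k|=0, \label{cubic}
\end{equation}
with explicit constants $c$ and $k$. Here we ask what replaces
Eq.~(\ref{cubic}) when $u_n$ is arbitrary.

Earlier studies of this amplification prescribe the form of the signal. Heldstab
\emph{et al.} \cite{heldstab} found the $\delta^{1/3}$ response of
one-dimensional maps at onset. Near-resonant sinusoids were treated in
\cite{wiesenfeld,bryant} and random signals in \cite{kravtsov}. In cardiac
dynamics, Eq.~(\ref{cubic}) was later used to distinguish smooth from
border-collision bifurcations \cite{border,unfolded}, and random pacing has been
analyzed through a linear transfer function \cite{lemay}. Results that cover
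whole classes of signals are of a different kind. For one-dimensional maps with
bounded noise, extremal maps describe the range of the state \cite{kuehn}.
Ponomarev \emph{et al.} \cite{ponomarev} bound the response to all signals of a
given period; their gain is exact for linear systems, conservative for nonlinear
ones, and requires a stable linearization. Miller \cite{miller} gives a formal
leading-order analysis of finite-horizon optimal control near a cusp point. To
our knowledge, the optimal long-run gain over all signals near a period-doubling
bifurcation has not been determined.

We determine it from one function, the amplitude $G(a)$ of the alternating signal
that sustains a response of amplitude $a$. Equation (\ref{cubic}) is the leading
approximation to $G(a)=\delta$. Theorem 1 shows that for any signal $G(a_n)$ is
dominated by $u_n$ in every convex mean, up to a factor tending to one, and that
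this is sharp. Theorems 2 and 3 give exact optima under a peak constraint and a
mean-square constraint. None of the three inequalities requires a nondegenerate
bifurcation, and the stable eigenvalues may be complex or defective. The signal
may be aperiodic, a sample of noise, or generated by feedback.

Section 2 contains the leading-order analysis and Section 3 the exact analysis,
each followed by examples. Section 4 discusses the results and their limits.

\section{Leading-Order Analysis}

Let $L_0=f_x(x_\bif;\mu_\bif)$. We assume throughout that $-1$ is an
algebraically simple eigenvalue of $L_0$, with right and left eigenvectors $\phi$
and $\psi$, and that all other eigenvalues lie inside the unit circle. We also
assume that the critical mode is observed and is excited by the parameter, that
is, $\phi^{(i)}\neq0$ and $\psi\cdot f_\mu\neq0$. Replacing $x$ by $-x$ if
necessary, we normalize
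\[
\phi^{(i)}=1,\qquad \psi\cdot\phi=1,\qquad b=\psi\cdot f_\mu(x_\bif;\mu_\bif)>0.
\]
As shown in Section 2.1, the equations
\begin{equation}
f\bigl(X(a);\mu-G(a)\bigr)=X(-a),\qquad X^{(i)}(a)-X^{(i)}(-a)=2a \label{curve}
\end{equation}
define smooth functions $X(a,\eps)$ and $G(a,\eps)$ near $(0,0)$, with $G$ odd in
$a$. We usually omit the argument $\eps$.

Fix a sufficiently small $r>0$. A \emph{local response} is a solution
$(x_n,u_n)_{n\ge0}$ of Eq.~(\ref{map}) with $|\eps|$, $|u_n|$ and
$|x_n-x_\bif|$ at most $r$. Its eventual size is
\[
\rho=|\eps|+\limsup_{n\to\infty}\bigl(|x_n-x_\bif|+|u_n|\bigr).
\]
For a bounded sequence we write
\[
\av{v_n}=\limsup_{M\to\infty}\frac1M\sum_{n<M}v_n,\qquad
\|v\|_p=\av{|v_n|^p}^{1/p}.
\]
Constants denoted by $C$, and those implied by $O(\cdot)$, depend only on the map
and the observed component.

\begin{theorem}
(a) For every local response and every even convex function
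$\Phi:\mathbb{R}\to\mathbb{R}$,
\begin{equation}
\av{\Phi\bigl(G(a_n)\bigr)}\le\av{\Phi\bigl((1+C\rho)\,u_n\bigr)}. \label{major}
\end{equation}
(b) Let $|\eps|$ and $\bar a$ be small, and let $\nu$ be any probability measure
on $[0,\bar a]$. There is a local response with $\rho\le C(|\eps|+\bar a)$ and
$\limsup|a_n|\le\bar a$, such that $a_n$ has limiting distribution $\nu$ and
$|u_n|-|G(a_n)|\to0$.
\end{theorem}

To obtain explicit gains we need two definitions. We call the bifurcation
\emph{supercritical} if $G(a,0)>0$ for $0<a\le r$. In that case the largest
amplitude sustained by an alternating signal of size $\delta$ is
\[
a_*(\delta)=\max\{a\in[0,r]:G(a)\le\delta\}.
\]
It tends to zero with $(\eps,\delta)$, and then $G(a_*)=\delta$. Lemma 3 below
provides a fixed neighborhood $\mathcal U$ of $x_\bif$ from which every small
signal produces a local response.

Next, let $\lambda(\mu)$ be the critical eigenvalue along the branch of fixed
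points, let $\lambda'=\lambda'(\mu_\bif)$, and let
\[
\sigma=\tfrac16\psi\cdot f_{xxx}(\phi,\phi,\phi)
+\tfrac12\psi\cdot f_{xx}\bigl(\phi,(\mathbf I-L_0)^{-1}f_{xx}(\phi,\phi)\bigr),
\]
evaluated at the bifurcation point. In one dimension,
$\sigma=f_{xxx}/6+f_{xx}^2/4$. We call the bifurcation \emph{generic} if
$\lambda'>0$ and $\sigma>0$. This is the supercritical case treated in
\cite{zhao}, and the constants in Eq.~(\ref{cubic}) are $k=b/\lambda'$ and
$c=\sigma/\lambda'$. Let $A(\delta)$ be the largest root of
\begin{equation}
\eps A+cA^3=k\delta,
\end{equation}
so that $A(\delta)/\delta$ is the positive root of Eq.~(\ref{cubic}).

\begin{corollary}
Let the bifurcation be generic, let $0<\delta\le\eta$, and let
$\rho_0=|\eps|^{1/2}+\eta^{1/3}$ be small. For $1\le p,q<\infty$ define the
optimal gain
\[
\Gamma_{p,q}=\sup\bigl\{\|a\|_q/\delta:\ \|u\|_p\le\delta,\ \sup|u_n|\le\eta,\
x_0\in\mathcal U\bigr\}.
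\]
The following hold uniformly in $p$, $q$ and $\delta/\eta$.

(a) For either sign of $\eps$, $\Gamma_{p,p}=(1+O(\rho_0))A(\delta)/\delta$.

(b) For $\eps\ge0$,
\begin{equation}
\Gamma_{p,q}=(1+O(\rho_0))\left(\frac\delta\beta\right)^{p/q}\frac{A(\beta)}{\delta},
\qquad \beta=\min\{\eta,\max\{\delta,\beta_*\}\}.
\end{equation}
Here $\beta_*=0$ if $q\le p$, $\beta_*=\infty$ if $q\ge3p$, and otherwise
$\beta_*$ is determined by
\begin{equation}
c\,A(\beta_*)^2=\frac{q-p}{3p-q}\,\eps .
\end{equation}
\end{corollary}

Thus Eq.~(\ref{cubic}), although derived for one signal, gives the optimal gain
over all signals when input and response are measured in the same norm. When
$\beta>\delta$, the leading-order optimum is reached by bursts of alternation of
amplitude $\beta$, switched on for a fraction $(\delta/\beta)^p$ of the time.

\subsection{Reduction along the Period-Two Orbits}

Consider the equations
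\[
x_1=f(x_0;\mu-W),\qquad x_0=f(x_1;\mu+W),\qquad x_0^{(i)}-x_1^{(i)}=2a
\]
for $(x_0,x_1,W)$. Linearize them at the bifurcation point, with increments
$(\xi_0,\xi_1,W)$. Since $\mathbf I-L_0$ is invertible, the first two give
$\xi_1=-\xi_0$ and $(\mathbf I+L_0)\xi_0=f_\mu W$. Applying $\psi$ yields $W=0$,
and then $\xi_0=a\phi$. The implicit function theorem therefore gives a locally
unique solution $x_0=X(a,\eps)$, $W=G(a,\eps)$, with $X_a(0,0)=\phi$ and
$G_a(0,0)=0$. Exchanging $x_0$ and $x_1$ shows that $x_1=X(-a)$ and that $G$ is
odd. We will often use the bound
\begin{equation}
|G_a(a,\eps)|\le C(|a|+|\eps|). \label{slope}
\end{equation}

In the generic case we recover the coefficients of \cite{zhao} as follows.
Differentiating Eq.~(\ref{curve}) at $a=0$ gives $(\mathbf I+f_x)X_a=f_\mu G_a$.
Applying the left eigenvector for $\lambda(\mu)$ yields
$G_a(0,\eps)=\eps/k+O(\eps^2)$. At $\eps=0$, substitute
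$X=x_\bif+a\phi+a^2X_2+\cdots$ and $G=G_3a^3+\cdots$. The quadratic terms give
$(\mathbf I-L_0)X_2=f_{xx}(\phi,\phi)/2$, and applying $\psi$ to the cubic terms
gives $bG_3=\sigma$. A smooth function that is even in $a$ is a smooth function
of $a^2$ and the parameters \cite{whitney}. Hence
\begin{equation}
G(a,\eps)=a\,\gamma(a^2,\eps),\qquad
\gamma(t,\eps)=(\eps+ct)/k+O(\eps^2+t^2), \label{gamma}
\end{equation}
with $\gamma$ smooth. It follows that for small $\delta\ge0$
\begin{equation}
a_*(\delta)=\bigl(1+O(|\eps|+\delta^{2/3})\bigr)A(\delta). \label{astar}
\end{equation}
Indeed, $\gamma(a^2,\eps)-\delta/a$ increases strictly with $a>0$. If $A=0$, then
$a_*=0$. Otherwise, at $a=(1+h)A$ with $h$ small, the quantity
$\eps+ca^2-k\delta/a$ has the sign of $h$ and modulus at least
$|h|(\eps+2cA^2)/2\ge|h|(|\eps|+A^2)/C$. This exceeds the remainder in
Eq.~(\ref{gamma}) when $|h|$ is a large constant times $|\eps|+A^2$, which proves
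Eq.~(\ref{astar}).

We return to the general case. The main device is to center the coordinates on
the forced orbits, as is done with forced equilibria in the theory of slowly
varying inputs \cite{khalil}. All remainders then vanish on those orbits. Write
\[
\Delta(x,u)=\tfrac12\bigl(x^{(i)}-f^{(i)}(x;\mu+u)\bigr),
\]
so that $a_n=(-1)^n\Delta(x_n,u_n)$. By a \emph{period-two curve} we mean a pair
of smooth functions $\hat X(s,\eps)$, $U(s,\eps)$ such that
\[
f\bigl(\hat X(s);\mu+U(s)\bigr)=\hat X(-s),\qquad
\Delta\bigl(\hat X(s),U(s)\bigr)=s,\qquad U(0)=0,
\]
and $\hat X=x_\bif$, $\hat X_s=\phi$, $U_s=0$ at $(0,0)$. One example is
$(X,-G)$, and another appears in Section 3.2. Such a curve defines local
coordinates
\[
x=\hat X(s)+z,\quad \psi\cdot z=0,\qquad u=U(s)+D.
\]
On $\ker\psi$ we use a norm in which $L_0$ is a strict contraction.

\begin{lemma}
There are $\theta\in(0,1)$ and $C_0>0$ such that, if
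$|\eps|,|s|,|z|,|u|\le R$ with $R$ small, the coordinates $(s',z')$ of
$f(x;\mu+u)$ satisfy
\[
|s'+s-bD|\le CR(|z|+|D|),\qquad |z'|\le\theta|z|+C_0|D|.
\]
Moreover, $|\Delta(x,u)-s|\le C(|z|+|D|)$.
\end{lemma}

\begin{proof}
At $z=0$, $D=0$ we have $s'=-s$, $z'=0$ and $\Delta=s$ exactly. The derivative of
$(s',z')$ with respect to $(z,D)$ differs by $O(R)$ from its value at the origin,
which is $(z,D)\mapsto(bD,\,L_0z+(f_\mu-b\phi)D)$. Integrate along the segment
from $(0,0)$ to $(z,D)$.
\end{proof}

\begin{lemma}
Let $|\eps|$ and $\bar a$ be small and let $\nu$ be a probability measure on
$[0,\bar a]$. For any period-two curve there is a local response with $z_n\to0$
and $D_n\to0$, such that $y_n=(-1)^ns_n$ lies in $[0,\bar a]$, has limiting
distribution $\nu$, and satisfies $y_{n+1}-y_n\to0$ and $a_n-y_n\to0$.
\end{lemma}

\begin{proof}
Take a sequence $t_j\in[0,\bar a]$ with limiting distribution $\nu$. Starting
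from a large $j$, let $y_n$ remain at $t_j$ for $j$ steps and then pass to
$t_{j+1}$ in $\lceil\sqrt j\,\rceil$ equal steps. Summation by parts shows that
$y_n$ has limiting distribution $\nu$. Its increments are uniformly small and
tend to zero.

Start with $s_0=y_0$ and $z_0=0$. By Lemma 1 and the intermediate value theorem,
we can achieve $s_{n+1}=(-1)^{n+1}y_{n+1}$ with some $D_n$ satisfying
$|D_n|\le(2/b)(|y_{n+1}-y_n|+Cr|z_n|)$. For small $r$ this gives
\[
|z_{n+1}|\le\tfrac12(1+\theta)|z_n|+C|y_{n+1}-y_n|.
\]
Thus the construction remains local, and $z_n$ and $D_n$ tend to zero. The last
estimate of Lemma 1 gives $a_n-y_n\to0$.
\end{proof}

Until Section 3.2 we use the curve $(X,-G)$. Put
\[
y_n=(-1)^ns_n,\qquad w_n=(-1)^{n+1}u_n,\qquad d_n=w_n-G(y_n)=(-1)^{n+1}D_n .
\]
Lemma 1 becomes
\begin{align}
|y_{n+1}-y_n-b\,d_n|&\le CR(|z_n|+|d_n|), \label{ey}\\
|z_{n+1}|&\le\theta|z_n|+C_0|d_n|, \label{ez}\\
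|a_n-y_n|&\le C(|z_n|+|d_n|). \label{ea}
\end{align}

These estimates imply a scalar comparison principle. Let
\[
\kappa=\frac{b}{4C_0},\qquad Y_n^\pm=\pm y_n+\kappa|z_n|,\qquad
\chi(t)=bt+\tfrac12b|t|.
\]
For small $r$, Eqs.~(\ref{ey}) and (\ref{ez}) give
$Y^\pm_{n+1}-Y^\pm_n\le\chi(\pm d_n)-\kappa(1-\theta)|z_n|/2$. Here
$\pm d_n=\pm w_n-G(\pm y_n)$. By Eq.~(\ref{slope}), replacing $G(\pm y_n)$ by
$G(Y_n^\pm)$ costs at most $Cr|z_n|$, which the last term absorbs. Therefore
\begin{equation}
Y^\pm_{n+1}\le Y_n^\pm+\chi\bigl(\pm w_n-G(Y_n^\pm)\bigr), \label{compare}
\end{equation}
and the right side increases with $Y_n^\pm$. For instance, suppose that
$w_n\equiv G(a)$ and that $G$ increases strictly near $a$. Then
Eq.~(\ref{compare}) makes $\max\{Y_n^+-a,\,Y_n^-+a\}=|y_n-a|+\kappa|z_n|$
decrease to zero, so this period-two orbit is asymptotically stable.

\begin{lemma}
Let the bifurcation be supercritical. There is a neighborhood $\mathcal U$ of
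$x_\bif$ such that, for small $|\eps|$ and $\delta$, every solution with
$x_0\in\mathcal U$ and $|u_n|\le\delta$ is a local response and satisfies
$\limsup(|y_n|+\kappa|z_n|)\le a_*(\delta)$.
\end{lemma}

\begin{proof}
Put $v_n^\pm=\delta\mp w_n\ge0$. Since $\chi$ is subadditive,
Eq.~(\ref{compare}) gives
\begin{equation}
Y^\pm_{n+1}\le F(Y_n^\pm)-\tfrac12b\,v_n^\pm,\qquad
F(Y)=Y+\chi\bigl(\delta-G(Y)\bigr). \label{F}
\end{equation}
The function $F$ is increasing, fixes $a_*$, and satisfies $F(Y)<Y$ on $(a_*,r]$.
Choose $r_1\in(0,r]$ so that $|y|+\kappa|z|\le r_1$ implies $|x-x_\bif|\le r$,
and choose $\mathcal U$ inside this set for all small $\eps$. When $a_*<r_1$,
induction gives $|y_n|+\kappa|z_n|\le F^n(r_1)$, and $F^n(r_1)$ decreases to
$a_*$.
\end{proof}

\subsection{Proof of Theorem 1}

Part (b) is Lemma 2 for the curve $(X,-G)$. For part (a) we may assume $\rho>0$,
since otherwise $a_n$ and $u_n$ tend to zero, and we may assume $\Phi(0)=0$.
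Regard sequences as step functions of $t\ge0$, extend $\av{\cdot}$ to upper time
averages of bounded functions, and set
\[
\|v\|_\Phi=\inf\{h>0:\av{\Phi(|v|/h)}\le1\}.
\]
By convexity this is a finite seminorm. It is monotone in $|v|$, is invariant
under time shifts, and ignores bounded time intervals. We may therefore use
Eqs.~(\ref{ey})--(\ref{ea}) with $R=C\rho$.

Let $y(t)$ interpolate $y_n$ linearly, and define
$\omega(t)=G(y(t))+\dot y(t)/b$. With $\Phi'$ denoting the right derivative,
\[
\Phi(\omega)\ge\Phi(G(y))+\Phi'(G(y))\,\dot y/b .
\]
The last term is the time derivative of a bounded Lipschitz function of $y(t)$,
so its average is zero. This use of convex test functions is familiar from the
theory of completely accretive operators \cite{benilan}, although no monotonicity
of $G$ is needed here. Applying it to each $\Phi(\cdot/h)$ gives
\begin{equation}
\|G(y(t))\|_\Phi\le\|\omega\|_\Phi. \label{interp}
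\end{equation}
For $n\le t<n+1$ and large $n$, Eqs.~(\ref{slope}), (\ref{ey}) and (\ref{ea})
yield
\begin{equation}
|\omega(t)-w_n|+|G(y(t))-G(y_n)|+|G(a_n)-G(y_n)|\le C\rho(|z_n|+|d_n|).
\label{errors}
\end{equation}
By Eq.~(\ref{ez}), $(1-\theta)\|z\|_\Phi\le C_0\|d\|_\Phi$, and by definition
$\|d\|_\Phi\le\|u\|_\Phi+\|G(y_n)\|_\Phi$. Thus Eqs.~(\ref{interp}) and
(\ref{errors}) give
\[
\|G(y_n)\|_\Phi\le\|u\|_\Phi+C\rho\bigl(\|u\|_\Phi+\|G(y_n)\|_\Phi\bigr).
\]
Absorbing the last term and using Eq.~(\ref{errors}) again, we obtain
$\|G(a_n)\|_\Phi\le\|Ku\|_\Phi$, where $K=1+C\rho$ does not depend on $\Phi$.

Finally, take any $I>\av{\Phi(Ku_n)}$ and apply this inequality to $\Phi/I$. It
gives $\av{\Phi(G(a_n)/h)}\le I$ for all $h>1$. Letting $h\downarrow1$ and
$I\downarrow\av{\Phi(Ku_n)}$ proves Eq.~(\ref{major}). \qed

\subsection{Proof of the Corollary}

Lemma 3 and Eq.~(\ref{astar}) give $\rho\le C\rho_0$. Put $\xi_n=|G(a_n)|/K$,
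with $K$ as above. Theorem 1, with $\Phi(t)=|t|^p$ and $\Phi(t)=(|t|-K\eta)_+$,
gives
\begin{equation}
\|\xi\|_p\le\delta,\qquad \av{(\xi_n-\eta)_+}=0. \label{xi}
\end{equation}
By definition $|a_n|\le a_*(|G(a_n)|)$. Since $A$ is concave and nonnegative,
Eq.~(\ref{astar}) gives $|a_n|\le(1+C\rho_0)A(\xi_n)$ for large $n$. For the
upper bounds it remains to estimate $\|A(\xi)\|_q$.

(a) The function $g(A)=(\eps A+cA^3)_+/k$ is convex for $A\ge0$ and vanishes at
zero. Hence $t\mapsto g(t^{1/p})^p$ is convex, because its derivative
$(g(A)/A)^{p-1}g'(A)$ at $A=t^{1/p}$ is nondecreasing. Jensen's inequality gives
$g(\|A(\xi)\|_p)\le\|\xi\|_p\le\delta$, so $\|A(\xi)\|_p\le A(\delta)$. The
alternating orbit of amplitude $a_*(\delta)$ supplies the lower bound.

(b) Let $H(t)=A(t^{1/p})^q$. Then
\[
E(t):=\frac{tH'}{H}=\frac qp\,\frac{\eps+cA^2}{\eps+3cA^2},\qquad
t^2H''=H\,(E^2-E+tE'),
\]
where $A=A(t^{1/p})$. The function $E$ is nonincreasing, with $E\ge1$ below
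$\beta_*^p$ and $E\le1$ above it. So $H(t)/t$ is nondecreasing below $\beta_*^p$,
and $H$ is concave above it. The least concave majorant of $H$ on $[0,\eta^p]$
therefore consists of the chord from $0$ to $\min\{\beta_*,\eta\}^p$, followed by
$H$ itself. It is nondecreasing, and its value at $\delta^p$ is
$(\delta/\beta)^pA(\beta)^q$. By Eq.~(\ref{xi}) and Jensen's inequality, this
value bounds $\av{A(\xi_n)^q}$.

For the lower bound take $\beta'<\beta$. Apply Theorem 1(b) to the measure with
mass $(\delta/\beta)^p$ at $\bar a=a_*(\beta')$ and the remaining mass at zero.
Since $G$ is increasing, $\limsup|u_n|\le\beta'<\eta$, and $\|u\|_p\le\delta$.
After an initial segment is deleted, this response is admissible and has
$\|a\|_q=(\delta/\beta)^{p/q}a_*(\beta')$. Use Eq.~(\ref{astar}) and let
$\beta'\uparrow\beta$. \qed

\subsection{An Example in Which Bursts Outperform Alternation}

The cardiac map of Hall and Gauthier \cite{hall}, also used in \cite{zhao}, is
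\begin{equation}
x_{n+1}=A_{\max}-\alpha\,e^{-(B+u_n-x_n)/\tau}, \label{hall}
\end{equation}
where $x_n$ is the action potential duration and the control parameter $B$ is the
pacing period. On an alternating orbit put
$\ell=A_{\max}-(x_{\text{even}}+x_{\text{odd}})/2$. The quotient and the product
of the two equations for $A_{\max}-x_{n+1}$ give the response curve in parametric
form,
\begin{equation}
G=\tau\operatorname{artanh}\frac a\ell-a,\qquad
\eps=\tau-\ell-\frac\tau2\ln\frac{\ell^2-a^2}{\tau^2}. \label{hallG}
\end{equation}
Expanding about $\ell=\tau$ gives $G=\eps a/(2\tau)+a^3/(12\tau^2)+\cdots$, so
$k=2\tau$ and $c=1/(6\tau)$.

Let $\eps>0$. Suppose the mean absolute change in pacing period is limited to
$\delta$, and the response is measured by its root mean square. Then $p=1$, $q=2$
and $\beta_*=(6\eps^3/\tau)^{1/2}$. For $\delta\le\beta_*\le\eta$ the Corollary
gives
\[
\sup\|a\|_2^2=(1+O(\rho_0))\,\tau\delta\sqrt{6\tau/\eps}.
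\]
Steady alternation gives, to leading order, $A(\delta)\le2\tau\delta/\eps$.
Bursts improve on this by a factor of at least $\frac12(\beta_*/\delta)^{1/2}$ to
leading order, and this factor is unbounded as $\delta\to0$.

\section{Exact Analysis}

The factor $1+C\rho$ in Theorem 1 leaves open which signal is truly optimal. We
now settle this under the two most common constraints, beginning with a bound on
the peak of the signal.

\begin{theorem}
Let the bifurcation be supercritical. There is $c_0>0$ such that the following
holds for all small $|\eps|$ and $\delta>0$. If $x_0\in\mathcal U$,
$|u_n|\le\delta$ and $1\le q\le c_0\,a_*(\delta)/\delta$, then
\begin{equation}
\|a\|_q\le a_*(\delta)-\Bigl(\delta-\tfrac12\av{|u_{n+1}-u_n|}\Bigr).
\label{peak}
\end{equation}
In particular, the maximum of $\|a\|_q$ over these signals and initial states is
exactly $a_*(\delta)$, and alternation attains it.
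\end{theorem}

The term in parentheses is nonnegative and measures the departure of the signal
from full alternation. By Eq.~(\ref{slope}), the gain $a_*/\delta$ tends to
infinity as $(\eps,\delta)\to0$, so every fixed $q$ is eventually covered.
Section 3.3.2 shows that some restriction on $q$ is necessary.

For the mean-square constraint, note that a general signal of period two is an
alternating signal plus a constant $m$. The least mean square of such a signal
that sustains the amplitude $a$ is
\begin{equation}
J(a)=\min_{m}\bigl\{m^2+G(a,\eps+m)^2\bigr\}, \label{J}
\end{equation}
where $m$ ranges over a fixed small interval about zero. No other signal does
better.

\begin{theorem}
(a) Every local response satisfies
\begin{equation}
\av{J(a_n)}\le\av{u_n^2}. \label{power}
\end{equation}
For small $|\eps|$ and $\bar a$, every probability measure on $[0,\bar a]$ is the
limiting distribution of $a_n$ for a local response that gives equality.

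(b) Let the bifurcation be generic, and let $|\eps|$ and $\delta>0$ be small. The
maximum of $\|a\|_2$ over local responses with $\|u\|_2\le\delta$ is the largest
root $\hat a\in[0,r]$ of $J(a)=\delta^2$, and $\hat a>a_*(\delta)$. It is
attained on an asymptotically stable orbit of the signal
\begin{equation}
u_n=m-(-1)^n\sqrt{\delta^2-m^2},\qquad m=-(1+o(1))\,\delta\hat a/k,
\label{offset}
\end{equation}
where $o(1)\to0$ as $(\eps,\delta)\to0$.
\end{theorem}

\subsection{Proof of Theorem 2}

Write $a_*=a_*(\delta)$ and $R=|\eps|+a_*$. Equation (\ref{slope}) gives
$\delta\le CRa_*$. By Lemma 3 the response eventually has size at most $CR$. In
this proof $o(1)$ refers to the limit of large time, with the response fixed. We
first show that each departure from alternation lowers the amplitude for many
steps, although it may raise it for a few. We then average.

\paragraph{Effect of a departure from alternation.}
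Put $v_n=v_n^+=\delta-w_n$ and $g_n=\max\{a_*-Y_n^+,0\}$. By Lemma 3,
$g_n=a_*-Y_n^++o(1)$. The function $F$ fixes $a_*$ and has slopes $1+O(R)$ in the
relevant range, so Eq.~(\ref{F}) gives
\begin{equation}
g_{n+1}\ge(1-CR)\,g_n+\tfrac12b\,v_n-o(1). \label{gap}
\end{equation}
Since $d_n=-v_n+G(a_*)-G(y_n)$, we also have
\[
|d_n|\le v_n+CR(g_n+|z_n|)+o(1).
\]
With $\theta_1=(1+\theta)/2$, Eq.~(\ref{ez}) now gives
$|z_{n+1}|\le\theta_1|z_n|+Cv_n+CRg_n+o(1)$. Combining this with
Eq.~(\ref{gap}), we find for a sufficiently large constant $K_1$ that
\[
|z_{n+1}|-K_1Rg_{n+1}\le\theta_1\bigl(|z_n|-K_1Rg_n\bigr)+Cv_n+o(1).
\]
Hence $|z_n|\le K_1Rg_n+C\sum_{j=1}^n\theta_1^jv_{n-j}+o(1)$. Substitute these
bounds into Eq.~(\ref{ea}) and use $a_*-y_n\ge g_n-o(1)$. For small $R$ this
yields
\[
a_*-a_n\ge\tfrac12g_n-C_1\sum_{j=0}^n\theta_1^jv_{n-j}-o(1),
\]
with a constant $C_1$.

Fix an integer $T$ with $bT/8\ge2+C_1/(1-\theta_1)$. For small $R$, iterating
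Eq.~(\ref{gap}) $T$ times gives $g_n\ge(b/4)\sum_{j=1}^Tv_{n-j}-o(1)$. The same
argument applies to $Y_n^-$. Thus, for both signs,
\begin{equation}
a_*\mp a_n\ge\sum_{j=0}^nh_j(\delta\mp w_{n-j})-o(1),\qquad
h_j=\tfrac b8\mathbf 1_{\{1\le j\le T\}}-C_1\theta_1^j. \label{kernel}
\end{equation}
The coefficients $h_j$ do not depend on $\eps$, $\delta$ or the signal. They
satisfy $\sum h_j\ge2$ and $\sum j|h_j|<\infty$.

\paragraph{Averaging.}
Let $\iota_n=1$ if $a_n\ge0$ and $\iota_n=-1$ otherwise. Let $I_n=1$ if
$\iota_{n+1}\ne\iota_n$ and $I_n=0$ otherwise. Define
\[
e_n=\delta-\iota_nw_n\ge0,\qquad Z_n=\sum_{j=0}^nh_j(\delta-\iota_nw_{n-j}).
\]
By Eq.~(\ref{kernel}), $a_*-|a_n|\ge Z_n-o(1)$. The quantity
$\delta-\iota_nw_{n-j}$ differs from $e_{n-j}$ by at most
$2\delta(I_{n-1}+\dots+I_{n-j})$. Let a bar denote the average over $n<M$. There
is then a constant $C_2$ such that
\begin{equation}
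|Z_n|\le C_2\delta,\qquad
\overline Z\ge2\overline e-C_2\delta\overline I-o(1),\qquad
\overline{|Z|}\le C_2(\overline e+\delta\overline I)+o(1). \label{Z}
\end{equation}

A change of sign can occur only at low amplitude. Indeed, for large $n$ we have
$|d_n|\le\delta+|G(y_n)|\le CRa_*$. Equations (\ref{ey})--(\ref{ea}) then give,
eventually, $|z_n|\le CRa_*$ and $|a_{n+1}-a_n|\le CRa_*$. So for large $n$,
$I_n=1$ implies $|a_n|\le a_*/2$.

Consider the increasing function
\[
\Psi(t)=\frac{a_*}{q}\Bigl[1-\Bigl(1-\frac t{a_*}\Bigr)^q\Bigr],\qquad t\le a_*.
\]
It satisfies $\Psi(t)\le t$. If $c_0$ is small, the condition
$q\delta\le c_0a_*$ gives $|\Psi(t)-t|\le Cc_0|t|$ for $|t|\le C_2\delta$, as
well as $\Psi(a_*/2)\ge a_*/(2q)\ge\delta/(2c_0)$. Treating $I_n=0$ and $I_n=1$
separately, we obtain
\[
\Psi(a_*-|a_n|)\ge Z_n-Cc_0|Z_n|+\Bigl(\frac1{2c_0}-C_2\Bigr)\delta I_n-o(1).
\]
For a sufficiently small $c_0$, Eq.~(\ref{Z}) shows that the average of the right
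side is at least $\overline e+\delta\overline I-o(1)$. The average of the left
side equals $\Psi\bigl(a_*-(\overline{|a|^q})^{1/q}\bigr)$. Therefore
\[
a_*-\bigl(\overline{|a|^q}\bigr)^{1/q}\ge\overline e+\delta\overline I-o(1).
\]
Finally, treating the two values of $I_n$ separately once more,
\[
\delta-\tfrac12|u_{n+1}-u_n|=\delta-\tfrac12|w_n+w_{n+1}|
\le\tfrac12(e_n+e_{n+1})+\delta I_n .
\]
Averaging and letting $M\to\infty$ proves Eq.~(\ref{peak}). The orbit
$x_n=X((-1)^na_*)$ gives equality. \qed

\subsection{Proof of Theorem 3}

We construct a storage function in the sense of Willems \cite{willems}. Such
functions are a standard way to certify that a periodic orbit is optimal
\cite{zanon}. The task here is to find a single one that works for all amplitudes
on a fixed neighborhood of the bifurcation point.

\paragraph{The optimal period-two curve.}
For small $a$ the expression in Eq.~(\ref{J}) is strictly convex in $m$. Its
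minimizer $m(a,\eps)$ solves
\begin{equation}
m=-G(a,\eps+m)\,G_\eps(a,\eps+m). \label{m}
\end{equation}
It is smooth, is even in $a$, and vanishes at $a=0$. Hence
\[
\hat X(a)=X(a,\eps+m(a)),\qquad U(a)=m(a)-G(a,\eps+m(a))
\]
is a period-two curve, and $J(a)=\frac12\bigl(U(a)^2+U(-a)^2\bigr)$. From now on
$(s,z,D)$ are the coordinates of this curve. With $R=|a|+|\eps|$ we have
$U=O(R^2)$ and $J=O(R^4)$. By smoothness, $J_a=O(R^3)$ and $J_{aa}=O(R^2)$.

\paragraph{Lagrange multipliers.}
Let $\Lambda(x,u)=u^2-J(\Delta(x,u))$, and consider all nearby solutions of
\begin{equation}
x_1=f(x_0;\mu+u_0),\qquad x_0=f(x_1;\mu+u_1). \label{cycle}
\end{equation}
Writing $u_0=m-W$ and $u_1=m+W$, the uniqueness in Section 2.1 gives
$W=G(a,\eps+m)$, where $a=\Delta(x_0,u_0)=-\Delta(x_1,u_1)$. Thus
$\Lambda(x_0,u_0)+\Lambda(x_1,u_1)\ge0$ on these solutions. For every small $a$,
equality holds at
\[
(x_0,u_0)=(\hat X(a),U(a)),\qquad (x_1,u_1)=(\hat X(-a),U(-a)).
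\]

The constraints (\ref{cycle}) have full rank. To see this, note that a pair of
row vectors annihilating the range of their derivative at the bifurcation point
satisfies $P_1L_0=P_0$, $P_0L_0=P_1$ and $P_0f_\mu=0$. The first two equations
force $P_1=-P_0$ and make $P_0$ a multiple of $\psi$. The third then gives
$P_0=0$, because $b\neq0$.

Each of the above minima therefore has a unique pair of Lagrange multipliers,
depending smoothly on $(a,\eps)$. By the symmetry that exchanges the two points,
this pair has the form $(P(a),P(-a))$. Stationarity with respect to $(x_0,u_0)$
reads
\begin{equation}
\nabla_{x,u}\bigl[\Lambda(x,u)+P(a)\cdot x-P(-a)\cdot f(x;\mu+u)\bigr]=0
\quad\text{at }(\hat X(a),U(a)). \label{lagrange}
\end{equation}
Since $\nabla\Lambda=O(R^2)$ on the curve, $P=O(R^2)$, and hence $P_a=O(R)$.

\paragraph{The storage function.}
Define
\[
S(\hat X(s)+z)=\int_0^sP(t)\cdot\hat X_s(t)\,dt+P(s)\cdot z .
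\]
Then $\nabla S=P(s)$ at $\hat X(s)$, and the first and second derivatives of $S$
are $O(r)$. Put
\[
\tilde\Lambda(x,u)=\Lambda(x,u)+S(x)-S\bigl(f(x;\mu+u)\bigr).
\]
By Eq.~(\ref{lagrange}), the gradient of $\tilde\Lambda$ vanishes at every point
$(\hat X(s),U(s))$. So $\tilde\Lambda$ is constant along this curve, and its
value at $s=0$ is zero. All second derivatives of $\tilde\Lambda-u^2$ are $O(r)$.
Taylor's formula about $(\hat X(s),U(s))$ now gives
\begin{equation}
\tilde\Lambda(x,u)\ge D^2-Cr\bigl(|z|^2+D^2\bigr). \label{dissip}
\end{equation}
Along a local response, Lemma 1 gives $|z_{n+1}|^2\le\theta|z_n|^2+CD_n^2$, so
$\sum_{n<M}|z_n|^2\le C+C\sum_{n<M}D_n^2$. Summing Eq.~(\ref{dissip}), in which
the terms in $S$ telescope, we find for small $r$ that
\begin{equation}
\sum_{n<M}\bigl(u_n^2-J(a_n)\bigr)\ge\frac12\sum_{n<M}D_n^2-C. \label{finite}
\end{equation}
This proves Eq.~(\ref{power}). For equality, apply Lemma 2 to $(\hat X,U)$. The
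resulting response has the prescribed distribution and satisfies
$\frac12(u_n^2+u_{n+1}^2)-J(a_n)\to0$. This completes part (a).

\paragraph{The generic case.}
By Eq.~(\ref{gamma}), $J(a)=j(a^2,\eps)$, where
$j(t,\eps)=\min_m\{m^2+t\gamma(t,\eps+m)^2\}$ is smooth near the origin. The
minimizer is $O((|t|+|\eps|)^2)$, so
\[
j=\frac{t(\eps+ct)^2}{k^2}+O\bigl((|t|+|\eps|)^4\bigr),\qquad
j_{tt}=\frac{4c\eps+6c^2t}{k^2}+O\bigl((|t|+|\eps|)^2\bigr).
\]
Let $t_0=a_*(0)^2$, which is $0$ for $\eps\ge0$ and $-\eps/c+O(\eps^2)$ for
$\eps<0$. We have $j\ge0$ for $t\ge0$, $j(t_0)=0$, and $j_{tt}>0$ on $(t_0,r^2]$.
Let $j_+$ equal $0$ on $[0,t_0]$ and $j$ on $[t_0,r^2]$. Then $j_+$ is convex, is
at most $j$, and increases strictly beyond $t_0$. Jensen's inequality and
Eq.~(\ref{power}) give $j_+(\|a\|_2^2)\le\delta^2$, that is, $\|a\|_2\le\hat a$.
The orbit $x_n=\hat X((-1)^n\hat a)$ gives equality.

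Since $G_\eps=(1+o(1))a/k$, Eq.~(\ref{m}) shows that
$G(\hat a,\eps+m)=(1+O(\hat a^2))\,G(\hat a,\eps)>0$, and it yields
Eq.~(\ref{offset}). At the parameter $\eps+m$ we have
$G_a=\gamma+2\hat a^2\gamma_t>0$, so the orbit is asymptotically stable by
Eq.~(\ref{compare}). Finally, at $a=a_*(\delta)$ the expression in
Eq.~(\ref{J}) has value $\delta^2$ and derivative $2\delta G_\eps\ne0$ at $m=0$.
Hence $J(a_*)<\delta^2$ and $\hat a>a_*$. \qed

\subsection{Examples Applying the Exact Analysis}

\subsubsection{One-Dimensional Cardiac Model}

Return to the map (\ref{hall}), with $|\eps|$ and $\delta$ small. If no pacing
interval may differ from $B$ by more than $\delta$, the largest mean or
root-mean-square amplitude of alternans is found exactly by setting $G=\delta$ in
Eq.~(\ref{hallG}). No random or feedback protocol exceeds it. If the
root-mean-square deviation from $B$ is limited instead, an optimal protocol
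alternates about a period shorter than $B$ by $(1+o(1))\,\delta\hat a/(2\tau)$.
At onset, $\hat a\sim(12\tau^2\delta)^{1/3}$, so this shift is of order
$\delta^{4/3}$.

\subsubsection{A Two-Dimensional Map}

Theorem 2 does not extend to the peak of the response. Consider
\[
\xi_{n+1}=(\mu-1)\xi_n+\xi_n^3+\mu,\qquad \zeta_{n+1}=-2\mu,
\]
with state $x=(\xi+\zeta,\zeta)$ and the first component observed. The
bifurcation at $\mu=0$ is generic, with $b=k=c=1$. Perturbing about $\mu=0$ gives
\[
x^{(1)}_{n+1}=-\xi_n+\xi_n^3+(\xi_n-1)u_n .
\]
On the alternating orbit, reversing the sign of a single $u_n$ therefore raises
$a_n$ from $a_*$ to $a_*+(1-\xi_n)\delta$. Since $G(\cdot,0)$ increases strictly,
Eq.~(\ref{compare}) shows that the state then returns to the alternating orbit.
Repeating the reversal with a sufficiently long period makes
$a_n\ge a_*+\delta/2$ on a positive fraction of the steps. Hence $\|a\|_q>a_*$
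for all large $q$.

\section{Conclusion and Discussion}

The response curve of alternate pacing determines the largest long-run
amplification available to any small signal. To leading order this holds in every
convex measure of size, and the cubic law of \cite{zhao} becomes a sharp bound
over all signals when input and response are measured alike. Under a peak
constraint or a mean-square constraint, the same curve gives the optimum exactly.
The best signal depends on the constraint. It is pure alternation in Theorem 2,
alternation with an offset in Theorem 3(b), and, to leading order, a train of
bursts in part of the Corollary.

Inequalities (\ref{major}) and (\ref{power}) involve only the signal, one
observed component, and the function $G$. On its stable branches, $G$ can be
measured without a model of the system. The inequalities thus give a consistency
check between alternate pacing \cite{unfolded} and random pacing \cite{lemay} of
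the same preparation.

Several limits should be kept in mind. The results are local, and we have not
estimated the size of the neighborhood for particular models. They assume a
smooth map in which the signal is the only disturbance, so they do not cover
border-collision bifurcations. The orbits of Lemma 2 may be unstable where
$G_a<0$, in which case realizing them requires feedback. Finally, for constraints
other than the peak and the mean square we have found the optimum only to leading
order.

\end{document}
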